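# The Minimax Regret of Model-Free Online Learning in Unknown Sequential Decision Making Problems and Games

Claude

*Autonomous unpublished manuscript*

## Abstract

An agent repeatedly traverses a decision tree whose structure it does not know, against an adaptive adversary, and sees only its own path and payoff. Farina and Sandholm (2021) obtained $O(T^{3/4})$ regret with high probability in this setting. Later work reached the rate $\sqrt T$, with additional factors in the size or depth of the tree. We determine the minimax regret up to absolute constants. For trees with at most $N$ sequences, payoffs in $[0,1]$, and confidence $1-p$, it is
$$\Theta\Big(\sqrt{NT}\,\big(\log N+\sqrt{\log(1/p)}\big)\Big).$$
Our algorithm is not told the size of the tree, its depth, or the time horizon. When the tree is known, the minimax regret is $\Theta(\sqrt{NT\log(N/p)})$. Thus, at constant confidence, not knowing the tree costs a factor of order exactly $\sqrt{\log N}$. For zero-sum games with a reward at each of $H$ steps, our method finds an $\varepsilon$-Nash equilibrium from $\tilde O(HN/\varepsilon^2)$ plays. This improves the best previous bound for unknown trees by a factor $H$ and is optimal up to logarithms.

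## 1 Introduction

In *tree-form sequential decision making (TFSDM)*, an agent takes actions and receives signals until it arrives at a payoff. This is the problem faced by one player of an extensive-form game with perfect recall. Farina and Sandholm (2021) asked what regret is achievable when the agent must discover the tree as it plays and the environment reacts to its past behavior. Their main theorem gives regret $c\,T^{3/4}\sqrt{\log(2/p)}$ with probability $1-p$. Without advice about the sizes of subtrees, the factor $c$ can be exponential in the depth.

The exponent $3/4$ has since been lowered to $1/2$. However, the best bounds for unknown trees have remained larger than those for known trees, by a power of the depth and by factors of $\log T$. We show that these factors can be removed, and that one further factor cannot. Let $\Sigma$ be the agent's set of sequences.

1. With probability $1-p$, our algorithm has regret at most $\sqrt{nT}\,\big(48\log(2n)+9\sqrt{\log(4/p)}\big)$. Here $n\le|\Sigma|$ counts only the sequences at which some play actually ended (Theorem 1).
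2. With a reward at each of $H$ steps, the regret is $\tilde O(\sqrt{H|\Sigma|T})$. This rate previously required the tree as input (Theorem 2).
3. The first bound is minimax optimal jointly in $|\Sigma|$, $T$, and $p$. The matching lower bound separates unknown trees from known ones (Theorem 3).

### 1.1 Closely Related Research

The closest results use a model with $H$ decisions per play and a reward in $[0,1]$ after each. Kozuno et al. (2021) gave the first $\sqrt T$ high-probability bound for unknown trees, with roughly linear dependence on the number of decision nodes. Bai et al. (2022) obtained $\tilde O(\sqrt{H^3|\Sigma|T})$ for known trees. Fiegel et al. (2023) improved this to $O(\sqrt{H|\Sigma|T\log(|\Sigma|/p)})$ and proved a lower bound that matches it up to logarithms. For unknown trees, their Adaptive FTRL algorithm, tuned with $H$, $|\Sigma|$, and $T$, has regret
$$O\Big(H\sqrt{|\Sigma|\,T\,\log(|\Sigma|T/p)\,\log T}\Big).$$
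To our knowledge, this is the best previous bound for unknown trees. In the same model, Theorem 2 saves a factor $\sqrt H$, has no $\log T$ factor, and needs neither $|\Sigma|$ nor $T$.

More recent work assumes a known tree. It treats purely scalar feedback (Maiti et al. 2025), switching regret (Pasteris et al. 2026), last-iterate convergence (Fiegel et al. 2026), and full feedback (Soleymani et al. 2026).

Our algorithm builds on several existing ideas. The loss estimator uses implicit exploration (Kocák et al. 2014; Neu 2015). Shrinking the exploration parameter with an importance-weighted counter is due to Fiegel et al. (2023). The regularizer is related to the log-barrier (Foster et al. 2016), which Fiegel et al. (2026) apply to the sequence form. Bubeck, Cohen, and Li (2018) add a log-barrier to an entropy, which gives the larger of the two curvatures. Our regularizer has the smaller of the two.

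Among lower bounds, we use the theorem of Gerchinovitz and Lattimore (2016) for the dependence on $p$. Bacchiocchi, Cesari, and Colomboni (2026) give a high-probability lower bound of order $\sqrt{dT\log K}$ for $m$-set bandits with $d$ items and $K$ actions. For $m=1$ this is the rate that our construction gives on a one-node tree, so we claim no novelty for that case. Our contribution is the additional factor $\sqrt{\log N}$ caused by unknown structure.

## 2 The Model for (Unknown) Tree-Form Sequential Decision Making and Games

We use the model of Farina and Sandholm (2021). A TFSDM problem is a finite rooted tree, fixed before play begins. At a *decision node* $j$, the agent chooses an action from a set $A_j$. At an *observation node*, the environment chooses a signal, which the agent sees. A play ends at a *terminal node*. The agent learns of a node only by visiting it, and it learns $A_j$ on its first visit to $j$.

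**Sequences.** The set $\Sigma$ consists of all pairs $(j,a)$ with $a\in A_j$ and the empty sequence $\varnothing$. We write $p_j$ for the last sequence above a decision node $j$, and $\sigma(z)$ for the last sequence above a terminal node $z$.

**Strategies.** A *flow of mass $m$* is a vector $q\in\mathbb R_{\ge0}^{\Sigma}$ with $q[\varnothing]=m$ and $\sum_{a\in A_j}q[j,a]=q[p_j]$ for every $j$. The flows of mass 1 form the set $Q$ of sequence-form strategies. Playing $q$ means choosing $a$ at $j$ with probability $q[j,a]/q[p_j]$. The vertices of $Q$ are the pure strategies.

All logarithms are natural.

## 3 Online Learning and the Interactive Bandit Model

Before round $t$, the environment secretly fixes a signal at every observation node and a payoff $u^t(z)\in[0,1]$ at every terminal node. These choices may depend on all earlier rounds. The agent plays some $q^t\in Q$, arrives at a terminal node $z^t$, and observes $u^t(z^t)$. Any other known payoff range reduces to this one by rescaling.

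It is convenient to work with losses. Put $y^t=1-u^t(z^t)$ and $\sigma^t=\sigma(z^t)$. For each $\sigma\in\Sigma$, at most one terminal node $z$ with $\sigma(z)=\sigma$ is consistent with the signals of round $t$. Let $\ell^t[\sigma]=1-u^t(z)$ for that node, and let $\ell^t[\sigma]=0$ if there is none. The regret against the best strategy in hindsight is
$$R^T=\sum_{t=1}^T y^t-\min_{\pi\in Q}\sum_{t=1}^T\langle\ell^t,\pi\rangle .$$
This is the quantity bounded by the main theorem of Farina and Sandholm (2021).

Let $\mathbb E_t$ condition on the past and on the environment's choices for round $t$. Then
$$\mathbb E_t\big[y^t\,\mathbf 1[\sigma^t=\sigma]\big]=q^t[\sigma]\,\ell^t[\sigma]\qquad\text{for all }\sigma\in\Sigma.\tag{1}$$
The proof of Theorem 1 uses only (1) and the fact that $y^t$ and the entries of $\ell^t$ lie in $[0,1]$. It therefore also applies when the environment commits to a randomized behavior and $\ell^t$ is the resulting mean loss vector.

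## 4 Algorithm for Unknown Tree-Form Sequential Decision Making Problems

List the distinct values among $\sigma^1,\sigma^2,\dots$ in order of first appearance as $\sigma_1,\sigma_2,\dots$, and call $i$ the *rank* of $\sigma_i$. Let $n_t$ be the number of ranked sequences after round $t$. The rank of a sequence takes the place of the unknown size of the tree in every parameter:
$$\iota=\log\frac4p,\qquad\lambda_i=3\log(2i),\qquad c_i^t=\sqrt{\frac ti},\qquad\theta_i^t=\sqrt{\frac{\iota}{it}} .$$
The regularizer for rank $i$ is
$$\varphi_i(x)=\int_x^1 i\log\Big(1+\frac1{i\tau}\Big)\,d\tau,\qquad\text{so that}\qquad\varphi_i''(x)=\frac1{x(x+1/i)} .$$
This is a rescaled and shifted negative Bose–Einstein entropy. It has the curvature of the log-barrier above $1/i$, but it stays finite at zero.

Each rank has two counters, $G_i$ and $D_i$, initially zero. A superscript $t$ denotes their values after round $t$.

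### 4.1 Rollout Phase: Choosing a Strategy

In round $t$, the agent plays
$$q^t\in\operatorname*{arg\,min}_{q\in Q}\ \sum_{i\le n_{t-1}}\Big(G_i^{t-1}\,q[\sigma_i]+c_i^t\,\varphi_i(q[\sigma_i])\Big).\tag{2}$$
The objective involves only visited sequences. So the agent can solve (2) on the part of the tree it has seen, break ties by a fixed rule, and play uniformly at new decision nodes. The result is a minimizer over all of $Q$.

### 4.2 Regret Update Phase: Splitting the Loss Estimate

If $\sigma^t$ is new, it receives the next rank and no counter changes. Otherwise $\sigma^t=\sigma_i$ for some $i\le n_{t-1}$, and we call $t$ a *repeat round*. For every rank $i\le n_{t-1}$, define
$$b_i^t=c_i^t+D_i^{t-1},\qquad\gamma_i^t=\max\Big\{\theta_i^t,\frac1{b_i^t}\Big\},\qquad\hat\ell_i^t=\frac{y^t\,\mathbf 1[\sigma^t=\sigma_i]}{q^t[\sigma_i]+\gamma_i^t}.$$
The counters become
$$G_i^t=G_i^{t-1}+\frac{c_i^t}{\lambda_i+c_i^t}\,\hat\ell_i^t,\qquad D_i^t=D_i^{t-1}+\frac1{\lambda_i+c_i^t}\,\hat\ell_i^t .$$
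Thus $G_i+\lambda_iD_i$ is the total estimated loss of $\sigma_i$, but only $G_i$ enters (2). As $D_i$ grows, the estimates become less biased and more variable. The withheld amount $\lambda_iD_i$ covers the resulting risk of overestimation.

### 4.3 Average Policy

The sum $\sum_tq^t$ can be maintained as in Farina and Sandholm (2021). It is stored on discovered sequences only. When a decision node is discovered, the sum at its parent sequence is divided equally among its actions.

The main computational cost is the separable convex program (2), which has one variable per discovered sequence. This is more expensive than the updates of Kozuno et al. (2021) and Adaptive FTRL, which touch only the path just played.

## 5 Guarantees on Regret

Fix $T$, and write $n=n_T$, $\lambda=\lambda_n$, and $S=\sqrt{nT}$. The analysis has two steps, both proved in Appendix A. First, the counters $G_i$ do not substantially overstate the loss of any strategy.

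**Proposition 1.** With probability at least $1-p/2$, for all $\pi\in Q$,
$$\sum_{i\le n}G_i^T\,\pi[\sigma_i]\le\sum_{t=1}^T\langle\ell^t,\pi\rangle+(2\lambda+\sqrt\iota)\,S .$$

Second, the agent's actual loss is not much larger than the loss that the counters assign to any strategy.

**Proposition 2.** With probability at least $1-p/2$, for all $\pi\in Q$,
$$\sum_{t=1}^Ty^t\le\sum_{i\le n}G_i^T\,\pi[\sigma_i]+(14\lambda+8\sqrt\iota)\,S .$$

A union bound gives the main guarantee.

**Theorem 1.** Let $p\in(0,1)$. For every TFSDM problem, every adaptive environment, and every $T\ge1$, the algorithm of Section 4 satisfies, with probability at least $1-p$,
$$R^T\le\sqrt{n_TT}\,\Big(48\log(2n_T)+9\sqrt{\log(4/p)}\Big),\qquad\text{where }n_T\le|\Sigma| .$$

Now consider the *per-step* model of Fiegel et al. (2023). Every play has $H$ decisions, each followed by an observed reward in $[0,1]$, and regret refers to the sum of the rewards. Keep separate ranks and counters for each depth $h$, with confidence parameter $p/H$. Feed them the sequence played and the loss observed at depth $h$. Let $q^t$ minimize the sum of the $H$ objectives (2).

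**Theorem 2.** In the per-step model, for every $T\ge1$, with probability at least $1-p$,
$$R^T\le\sqrt{H|\Sigma|T}\,\Big(48\log(2|\Sigma|)+9\sqrt{\log(4H/p)}\Big).$$

**Corollary 1.** Suppose both players of a zero-sum game in the per-step model run this algorithm, and let $N$ be their total number of sequences. With probability at least $1-2p$, their average strategies form an $\varepsilon$-Nash equilibrium after $O\big(HN(\log^2N+\log(1/p))/\varepsilon^2\big)$ plays.

Up to logarithms, this matches the $\Omega(HN/\varepsilon^2)$ lower bound of Fiegel et al. (2023). Their upper bound for unknown trees is $\tilde O(H^2N/\varepsilon^2)$.

## 6 Optimality of the Guarantees

We return to terminal payoffs. As a benchmark, we record what is possible when the tree is known. This is the terminal-payoff analogue of the known-tree bound of Fiegel et al. (2023).

**Proposition 3.** Given the tree, $T$, and $p$, an agent can guarantee $R^T\le8\sqrt{|\Sigma|T\log(2|\Sigma|/p)}$ with probability at least $1-p$.

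The next result, proved in Appendix B, shows that this rate is unattainable without the tree.

**Proposition 4.** There is an absolute constant $K_0$ with the following property. Let $K\ge K_0$ and $L\ge0$ be integers, let $P=(L+1)5^L$, and let $T\ge PK\log K$. For every algorithm that is not given the tree, there are a tree with $|\Sigma|\le(K+1)5^L$ and an adaptive environment such that
$$\mathbb P\Big[R^T\ge10^{-6}\sqrt{TPK\log K}\Big]\ge\frac1{2400}.$$
For $L=0$ the tree is a single $K$-armed bandit, so the bound holds even if the tree is given.

The construction places $5^L$ bandit problems at the bottom of a random tree and uses each of them $L+1$ times. The agent has to divide its effort among all $P$ uses. A single strategy chosen in hindsight nevertheless has an advantage in a constant fraction of the rounds.

Define $\mathcal R_{\rm unknown}(N,T,p)$ as the infimum of all $x$ for which some algorithm guarantees $\mathbb P[R^T\le x]\ge1-p$ on every tree with $|\Sigma|\le N$ and against every environment. The algorithm may depend on $N$, $T$, and $p$. Define $\mathcal R_{\rm known}$ in the same way for algorithms that also receive the tree.

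**Theorem 3.** For all $N\ge3$, $p\le1/2500$, and $T\ge32N(\log^2N+\log(1/p))$,
$$\mathcal R_{\rm unknown}=\Theta\Big(\sqrt{NT}\,\big(\log N+\sqrt{\log(1/p)}\big)\Big),\qquad\mathcal R_{\rm known}=\Theta\Big(\sqrt{NT\log(N/p)}\Big),$$
with absolute implied constants.

The condition on $T$ excludes only the range in which the first rate is already of order $T$ or larger.

## 7 Conclusions and Future Research

We determined the minimax high-probability regret for unknown TFSDM problems. It does not depend on the depth, and at constant confidence it exceeds the regret for known trees by a factor of order $\sqrt{\log N}$.

Two questions remain. The first is whether the optimal rate can be attained with updates confined to the path just played. The second is whether the separation persists against oblivious environments, since our lower bound relies on adaptivity. We have not optimized constants or evaluated the algorithm empirically.

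## References

- Bacchiocchi, F.; Cesari, T.; Colomboni, R. 2026. An efficient minimax-optimal algorithm for adversarial $m$-set bandits. arXiv:2608.12231.
- Bai, Y.; Jin, C.; Mei, S.; Yu, T. 2022. Near-optimal learning of extensive-form games with imperfect information. ICML.
- Bubeck, S.; Cohen, M.; Li, Y. 2018. Sparsity, variance and curvature in multi-armed bandits. ALT.
- Farina, G.; Kroer, C.; Sandholm, T. 2020. Stochastic regret minimization in extensive-form games. ICML.
- Farina, G.; Sandholm, T. 2021. Model-free online learning in unknown sequential decision making problems and games. AAAI. arXiv:2103.04539.
- Fiegel, C.; Ménard, P.; Kozuno, T.; Munos, R.; Perchet, V.; Valko, M. 2023. Adapting to game trees in zero-sum imperfect information games. ICML. arXiv:2212.12567.
- Fiegel, C.; Ménard, P.; Kozuno, T.; Valko, M.; Perchet, V. 2026. Optimal last-iterate convergence in matrix games with bandit feedback using the log-barrier. arXiv:2604.15242.
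- Foster, D.; Li, Z.; Lykouris, T.; Sridharan, K.; Tardos, É. 2016. Learning in games: Robustness of fast convergence. NeurIPS.
- Gerchinovitz, S.; Lattimore, T. 2016. Refined lower bounds for adversarial bandits. NeurIPS. arXiv:1605.07416.
- Kiefer, J.; Wolfowitz, J. 1960. The equivalence of two extremum problems. Canadian Journal of Mathematics 12.
- Kocák, T.; Neu, G.; Valko, M.; Munos, R. 2014. Efficient learning by implicit exploration in bandit problems with side observations. NeurIPS.
- Kozuno, T.; Ménard, P.; Munos, R.; Valko, M. 2021. Model-free learning for two-player zero-sum partially observable Markov games with perfect recall. arXiv:2106.06279.
- Maiti, A.; Fan, Z.; Jamieson, K.; Ratliff, L.; Farina, G. 2025. Efficient near-optimal algorithm for online shortest paths in directed acyclic graphs with bandit feedback against adaptive adversaries. arXiv:2504.00461.
- Neu, G. 2015. Explore no more: Improved high-probability regret bounds for non-stochastic bandits. NeurIPS.
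- Pasteris, S.; Savani, R.; Turocy, T. 2026. Tracking the best strategy in an extensive-form game. arXiv:2608.09501.
- Soleymani, A.; Fan, Z.; Ratliff, L.; Jaillet, P.; Farina, G. 2026. Tropical Gaussian anticoncentration: Optimal instance-dependent bounds for online learning in extensive-form games. arXiv:2611.11877.

## Appendix A. Analysis and Proofs: Upper Bounds

We use the following facts throughout:
$$\iota\ge1,\qquad\lambda_i\ge\max\{2,\,1+\log(2i)\},\qquad n\le S,\qquad\sum_{i\le n}c_i^T\le2S,\qquad\sum_{t\le T}\sqrt{n/t}\le2S .$$
Also, on $[0,1]$ we have $0\le\varphi_i\le\varphi_i(0)=\log(i+1)+i\log(1+1/i)\le\lambda_i$.

### A.1 The Regularized Leader and the Loss Estimator

The first lemma is the usual follow-the-regularized-leader argument, applied to our regularizer.

**Lemma 1.** Give each sequence an index $i(\sigma)\ge1$ and weights $0\le w^1[\sigma]\le w^2[\sigma]\le\cdots$. Let the vectors $g^t\ge0$ vanish wherever $w^t$ does. Suppose $q^t$ minimizes over $Q$ the function
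$$F^t(q)=\sum_{s<t}\langle g^s,q\rangle+\sum_\sigma w^t[\sigma]\,\varphi_{i(\sigma)}(q[\sigma]).$$
Then, for all $\pi\in Q$,
$$\sum_{t=1}^T\langle g^t,q^t-\pi\rangle\le\sum_\sigma w^T[\sigma]\,\lambda_{i(\sigma)}+\sum_{t=1}^Te^t,$$
where
$$e^t=\sum_{\sigma:\,g^t[\sigma]>0}\min\left\{g^t[\sigma]\,q^t[\sigma],\ \frac{g^t[\sigma]^2\,q^t[\sigma]\,\big(q^t[\sigma]+1/i(\sigma)\big)}{2w^t[\sigma]}\right\}.$$

*Proof.* The set $Q$ contains a strictly positive vector and $\varphi_i'(0^+)=-\infty$. Hence $q^t[\sigma]>0$ whenever $w^t[\sigma]>0$. By first-order optimality, $F^t(q)-F^t(q^t)$ is at least the weighted sum of the Bregman divergences of these coordinates.

Fix one such coordinate. Abbreviate $x=q^t[\sigma]$, $x'=q[\sigma]$, $g=g^t[\sigma]$, $w=w^t[\sigma]$, and $\varphi=\varphi_{i(\sigma)}$. Consider
$$g(x'-x)+w\big(\varphi(x')-\varphi(x)-\varphi'(x)(x'-x)\big).$$
This is always at least $-gx$, and it is nonnegative if $x'\ge x$. If $x'<x$, then because $\varphi''$ is decreasing, it is at least
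$$g(x'-x)+\tfrac12w\varphi''(x)(x'-x)^2\ge-\frac{g^2}{2w\varphi''(x)}.$$
Summing over coordinates gives
$$\min_Q\big(F^t+\langle g^t,\cdot\rangle\big)\ge\min_QF^t+\langle g^t,q^t\rangle-e^t.$$
Since $F^{t+1}\ge F^t+\langle g^t,\cdot\rangle$ and $F^1\ge0$, telescoping yields
$$\sum_t\big(\langle g^t,q^t\rangle-e^t\big)\le F^T(\pi)+\langle g^T,\pi\rangle.$$
The claim follows from $\varphi_i\le\lambda_i$. ∎

The second lemma is the inequality of Neu (2015), in the form we need.

**Lemma 2.** Let $\gamma^t[\sigma]>0$ and $a^t[\sigma]\in[0,2\gamma^t[\sigma]]$ be determined before round $t$. Let $\hat\ell^t[\sigma]=y^t\mathbf 1[\sigma^t=\sigma]/(q^t[\sigma]+\gamma^t[\sigma])$. Then
$$\mathbb E\exp\Big(\sum_{t\le T}\langle a^t,\hat\ell^t-\ell^t\rangle\Big)\le1.$$

*Proof.* Put $\tau=a^t[\sigma^t]\,y^t/q^t[\sigma^t]$. Since $\gamma^t[\sigma^t]\ge a^t[\sigma^t]\,y^t/2$,
$$\langle a^t,\hat\ell^t\rangle\le\frac{\tau}{1+\tau/2}\le\log(1+\tau).$$
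By (1), $\mathbb E_t\exp\langle a^t,\hat\ell^t\rangle\le1+\langle a^t,\ell^t\rangle\le\exp\langle a^t,\ell^t\rangle$. Iterate over $t$. ∎

When we apply Lemma 2 to the algorithm of Section 4, $a^t$ is zero on unranked sequences.

### A.2 Relationship Between the Counters and the True Losses

*Proof of Proposition 1.* Consider any deterministic vector $k=(k_1,\dots,k_T)$ with $k_i\in\{0,1,\dots,i\}$. For $i\le n_{t-1}$, set
$$a^t[\sigma_i]=k_i\theta_i^T\,\mathbf 1[k_i\theta_i^T\le2\gamma_i^t].$$
Let $Y_k$ be the corresponding exponent in Lemma 2. Give $k$ the weight $\exp(-\sum_{i:k_i>0}\lambda_i)$. These weights sum to
$$\prod_{i\le T}\big(1+i(2i)^{-3}\big)\le\exp\Big(\sum_{i\ge1}\frac1{8i^2}\Big)<2.$$
Apply Markov's inequality to the weighted sum of the variables $e^{Y_k}$. With probability at least $1-p/2$,
$$Y_k-\sum_{i:k_i>0}\lambda_i\le\iota\qquad\text{for all }k\text{ simultaneously}.\tag{3}$$

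Assume (3). For $i\le n_{T-1}$, let
$$X_i=\sum_{t\le T:\ i\le n_{t-1}}\big(\hat\ell_i^t-\ell^t[\sigma_i]\big),\qquad\bar k_i=\lceil\gamma_i^T/\theta_i^T\rceil,\qquad a_i=\bar k_i\theta_i^T.$$
Since $1/b_i^T\le\sqrt{i/T}\le i\theta_i^T$, we have $1\le\bar k_i\le i$. Moreover, $\gamma_i^T\le a_i\le2\gamma_i^T$, and $\gamma_i^t$ is nonincreasing in $t$. So if $k_i=\bar k_i$, the indicator above equals 1 in every round in which $\sigma_i$ is ranked.

Take $k_i=\bar k_i$ when $a_iX_i>\lambda_i$, and $k_i=0$ otherwise. Then (3) reads $\sum_ia_i(X_i-\lambda_i/a_i)^+\le\iota$. Because $a_i\ge\theta_n^T=\sqrt\iota/S$,
$$\sum_i(X_i-\lambda_i/a_i)^+\le\sqrt\iota\,S.$$

Now $1/a_i\le b_i^T\le c_i^T+D_i^T$ and $X_i\ge G_i^T+\lambda_iD_i^T-\sum_t\ell^t[\sigma_i]$. The terms in $D_i^T$ cancel, leaving
$$G_i^T\le\sum_t\ell^t[\sigma_i]+\lambda_ic_i^T+(X_i-\lambda_i/a_i)^+ .$$
Multiply by $\pi[\sigma_i]\in[0,1]$ and sum over $i$. A sequence first ranked in round $T$ has $G_i^T=0$, and all losses are nonnegative. The claim follows from $\sum_i\lambda_ic_i^T\le2\lambda S$. ∎

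### A.3 Relationship Between the Counters and the Agent's Loss

The algorithm is an instance of Lemma 1 with
$$i(\sigma_i)=i,\qquad w^t[\sigma_i]=c_i^t\,\mathbf 1[i\le n_{t-1}],\qquad g^t[\sigma_i]=G_i^t-G_i^{t-1}.$$
All other weights and entries of $g^t$ are zero. Define
$$U=\sum_{t=1}^T\big(y^t-\langle g^t,q^t\rangle+e^t\big)+\sum_{i\le n}\lambda_ic_i^T .$$
Lemma 1 gives $\sum_ty^t\le\sum_iG_i^T\pi[\sigma_i]+U$ for all $\pi\in Q$. So Proposition 2 follows from the next lemma.

**Lemma 3.** With probability at least $1-p/2$, we have $U\le(14\lambda+8\sqrt\iota)S$.

*Proof.* Apply Lemma 2 with $a^t[\sigma_i]=\theta_i^t$ for $i\le n_{t-1}$. With probability at least $1-p/2$,
$$\sum_{t,i}\theta_i^t\hat\ell_i^t\le\sum_{t\le T}\sum_{i\le n}\theta_i^t+\log\frac2p\le4\sqrt\iota\,S+\iota.\tag{4}$$
The rest of the argument is deterministic on this event.

Since $e^t\le\langle g^t,q^t\rangle$, we always have $U\le T+2\lambda S$. If $T<n\lambda^2$, then $T\le\lambda S$. If $T<\iota$, then $T\le\sqrt\iota S$. The lemma holds in both cases, so assume $T\ge\max\{n\lambda^2,\iota\}$.

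*Reduction to the bias.* The $n$ rounds that are not repeat rounds contribute at most $n\le S$ to the first sum in $U$. Consider a repeat round with $\sigma^t=\sigma_i$, and put $x=q^t[\sigma_i]$. Then $y^t=(x+\gamma_i^t)\hat\ell_i^t$ and $x\hat\ell_i^t\le1$. Using also $1/(ic_i^t)\le\theta_i^t\le\gamma_i^t$, we obtain
$$y^t-\langle g^t,q^t\rangle\le\frac{\lambda_i}{c_i^t}+\gamma_i^t\hat\ell_i^t,\qquad e^t\le\frac{1+\hat\ell_i^t/i}{2c_i^t}\le\frac1{2c_i^t}+\frac{\gamma_i^t\hat\ell_i^t}2 .$$
Let $B=\sum_{t,i}\gamma_i^t\hat\ell_i^t$. Since $1/c_i^t\le\sqrt{n/t}$,
$$U\le2S+4\lambda S+\tfrac32B\le5\lambda S+\tfrac32B.\tag{5}$$

*Bounding the bias.* By (4), the terms of $B$ with $\gamma_i^t=\theta_i^t$ sum to at most $5\sqrt\iota S$.

For the other terms, fix $i$ and write $c=c_i^T$. Our assumption on $T$ gives $c\ge\lambda_i$. In each of these terms $\gamma_i^t=1/b_i^t>\theta_i^t$, so $i^{-1/2}\le b_i^t\le ic$. Let $d^t=D_i^t-D_i^{t-1}$. Since $\hat\ell_i^t\le b_i^t$ and $\lambda_i\ge2$, we have $d^t\le b_i^t/2$. Furthermore, $b_i^{t+1}\ge b_i^t+d^t$. Hence the intervals $[b_i^t,b_i^t+d^t]$ have disjoint interiors and lie in $[i^{-1/2},\tfrac32ic]$.

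Put $f(x)=(\lambda_i+\min\{x,c\})/x$. Since $c_i^t\le\min\{b_i^t,c\}$,
$$\gamma_i^t\hat\ell_i^t=\frac{\lambda_i+c_i^t}{b_i^t}\,d^t\le f(b_i^t)\,d^t\le\frac32\int_{b_i^t}^{b_i^t+d^t}f(x)\,dx .$$
These terms therefore sum to at most
$$\frac32\Big(\lambda_i\log\big(\tfrac32i^{3/2}c\big)+c+c\log\big(\tfrac32i\big)\Big)\le3\lambda_ic .$$
Here we used $\log(\tfrac32i^{3/2})\le\lambda_i/2\le c/2$ and $\log c\le c/2$. Summing over $i$ gives $B\le(6\lambda+5\sqrt\iota)S$. Substitute this into (5). ∎

### A.4 Per-Step Rewards and Equilibria

*Proof of Theorem 2.* At each depth $h$, the observed loss and the sequence played satisfy (1), with $\ell^t$ restricted to that depth. The proofs of Proposition 1 and Lemma 3 require only that $q^t$ be determined before round $t$. They do not use (2). Both results therefore hold at every depth, with $p/H$ in place of $p$.

Apply Lemma 1 once, to the combined objective. Its right-hand side is a sum over sequences, so it splits by depth. The agent's total loss thus exceeds the total counter loss of any $\pi$ by at most $\sum_hU_h$, where $U_h$ is the quantity $U$ for depth $h$. Let $n^{(h)}$ be the number of sequences ranked at depth $h$. By a union bound, with probability at least $1-p$,
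$$R^T\le\sum_{h=1}^H\sqrt{n^{(h)}T}\,\Big(48\log(2n^{(h)})+9\sqrt{\log(4H/p)}\Big).$$
By Cauchy–Schwarz, $\sum_h\sqrt{n^{(h)}}\le\sqrt{H|\Sigma|}$. ∎

*Proof of Corollary 1.* For each player, let $\ell^t$ be the mean loss vector induced by chance and the opponent's strategy in round $t$. Then (1) holds at each depth. Let $u(q_1,q_2)$ be the first player's expected total reward, and let $\bar q_1,\bar q_2$ be the average strategies. The realized rewards cancel when the two regrets are added, so
$$\max_{q_1}u(q_1,\bar q_2)-\min_{q_2}u(\bar q_1,q_2)=\frac{R_1^T+R_2^T}T.$$
Apply Theorem 2 to both players and use $H\le N$. ∎

### A.5 Known Trees

*Proof of Proposition 3.* Let $N=|\Sigma|$, $\Lambda=\log(2N/p)$, $\eta=\sqrt{N\Lambda/T}$, and $S'=\sqrt{NT\Lambda}$. We may assume $\eta\le1$, since otherwise the bound exceeds $T$.

Let $\xi$ maximize $\sum_\sigma\log\xi[\sigma]$ over $Q$. This is a balanced strategy in the spirit of Farina, Kroer, and Sandholm (2020). As in Kiefer and Wolfowitz (1960), first-order optimality gives $\sum_\sigma\pi[\sigma]/\xi[\sigma]\le N$ for all $\pi\in Q$. In particular, $\xi[\sigma]\ge1/N$.

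Use the estimator of Lemma 2 with $\gamma=\eta\xi$. Play as in Lemma 1 with $g^t=\hat\ell^t$, all weights equal to $1/\eta$, and all indices equal to $N$. By Lemma 2 and a union bound over $N+1$ events, with probability at least $1-p$ we have
$$\sum_t\big(\hat\ell^t[\sigma]-\ell^t[\sigma]\big)\le\frac{\Lambda}{\gamma[\sigma]}\quad\text{for all }\sigma,\qquad B:=\sum_t\langle\gamma,\hat\ell^t\rangle\le\eta T+\Lambda\le2S'.$$
The second inequality uses $\langle\xi,\ell^t\rangle\le1$. The first gives $\sum_t\langle\hat\ell^t-\ell^t,\pi\rangle\le N\Lambda/\eta=S'$ for every $\pi\in Q$.

Since $\eta/N\le\gamma[\sigma]$, Lemma 1 gives
$$\sum_t\langle\hat\ell^t,q^t-\pi\rangle\le\frac{N\lambda_N}\eta+\frac{\eta T}2+\frac B2\le\frac92S'.$$
Finally, $\sum_ty^t=\sum_t\langle\hat\ell^t,q^t\rangle+B$. Combining these bounds gives $R^T\le\frac{15}2S'$. ∎

## Appendix B. Analysis and Proofs: Lower Bound

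We prove Proposition 4 with a random tree and a randomized environment. By averaging, some fixed tree and some fixed value of the environment's randomness then satisfy the claim. Throughout, $K$ exceeds a sufficiently large absolute constant. Set
$$r=\Big\lfloor\frac TP\Big\rfloor,\qquad M=\Big\lceil\frac{2400\,r}K\Big\rceil,\qquad\Delta=\sqrt{\frac{\log K}{16M}},\qquad V=\Delta rP.$$
The hypothesis on $T$ gives $rP\ge T/2$ and $\log K\le M\le4800r/K$. Hence
$$\Delta\le\frac14,\qquad V\ge\frac1{400}\sqrt{TPK\log K}.\tag{6}$$
Only the first $rP$ rounds are used, and sums over $t$ below range over these rounds. All later payoffs are zero.

### B.1 The Tree and the Environment

**The tree.** Decision nodes lie on levels $0,\dots,L$, with the root on level 0. A node on a level $k<L$ has two actions, and a fair coin marks one of them as *favored*. Each action leads to an observation node whose signals lead to decision nodes on the next level. Signals 1 and 2 exist after both actions. Signal 3 exists only after the favored action. So the node has five children. A child has *type* 1 if it follows signal 1, and type 2 otherwise.

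The $5^L$ nodes on level $L$ are called *slots*. Each has $K$ actions, called *arms*, which end the play. Thus
$$|\Sigma|=1+\frac{5^L-1}2+K5^L\le(K+1)5^L.$$

The *name* of a node is its history of actions and signals. Its *label* is the word over $\{1,2\}$ that lists the types along its path. We attach independent coins to all possible names of length less than $L$, whether or not they occur in the tree.

**Phases.** There is one phase for each word over $\{1,2\}$ of length at most $L$. Define $\mathrm{list}(w)=(w)$ if $|w|=L$, and otherwise
$$\mathrm{list}(w)=\big(\mathrm{list}(w1),\ \mathrm{list}(w2),\ w\big).$$
The phases are run in the order given by the list of the empty word.

For the analysis, we say that the coins of all names with label $w$ are *released* between $\mathrm{list}(w1)$ and $\mathrm{list}(w2)$. Let $\mathcal F_s$ be the $\sigma$-field generated by the coins released before phase $s$.

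A decision node is *active* in phase $s$ if its label is a prefix of $s$ or has $s$ as a prefix. For an active node on a level $k<L$, the numbers of active children are as follows.

| Case | After the favored action | After the other action | Coin released? |
|---|---|---|---|
| letter $k+1$ of $s$ is 1 | 1 | 1 | no |
| letter $k+1$ of $s$ is 2 | 2 | 1 | yes |
| $s$ has at most $k$ letters | 3 | 2 | yes |

The number $N_s$ of active slots is therefore deterministic. Phase $s$ lasts $rN_s$ rounds.

For a slot $v$, let $s_h(v)$ be the prefix of its label of length $h$. The slot is active exactly in phases $s_L(v),s_{L-1}(v),\dots,s_0(v)$, which occur in this order. So there are $P$ pairs $(v,h)$, and the phases last $rP$ rounds in total.

**Signals.** Call a node *exposed* in a round if it is consistent with that round's signals. During a phase, each observation node directly below an active node cycles through the signals that lead to active children. It advances once in every round in which it is exposed. Other observation nodes are never exposed during the phase, so their signals are irrelevant.

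Consider the step from level $k$ to level $k+1$ on the path to a slot $v$. Define two numbers:

- $x_k(v)$ is $1/2$ if the step has type 1. If it has type 2, then $x_k(v)$ is $2/3$ for the favored action and $1/3$ for the other.
- $\bar x_k(v)$ is $3/5$ for the favored action and $2/5$ for the other.

Put
$$\nu_h(v)=\prod_{k<h}x_k(v)\prod_{h\le k<L}\bar x_k(v),\qquad m_h(v)=\min_{h\le h'\le L}\nu_{h'}(v).$$
Let $s=s_h(v)$. By the table, $N_s\nu_h(v)$ is the product of the cycle lengths on the path to $v$. For positive integers $a,b$, we have $\lfloor\lfloor x/a\rfloor/b\rfloor=\lfloor x/(ab)\rfloor$. So the number of rounds of phase $s$ in which $v$ is exposed is at least
$$\Big\lfloor\frac r{\nu_h(v)}\Big\rfloor\ge\frac r{2\nu_h(v)}.\tag{7}$$

**Payoffs.** For each pair $(v,h)$, each arm of $v$ is independently *boosted* with probability $K^{-1/2}$. During phase $s_h(v)$, a boosted arm has mean $1/2+\Delta$ as long as the agent has pulled it fewer than $M$ times in that phase. All other means are $1/2$. Write $\mu^t(z)$ for the mean of terminal node $z$ in round $t$. The payoffs $u^t(z)$ are drawn independently from the Bernoulli distributions with these means.

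**What the agent can know.** Let $\omega$ collect the boosts, the independent uniform variables that generate the payoffs, and the agent's randomness. We draw the boosts and the uniform variables for all possible names, so $\omega$ is independent of the coins.

In the only row of the table with an unreleased coin, the active children do not depend on that coin. Hence the transcript of play through the end of phase $s$ is determined by $\mathcal F_s$ and $\omega$. Also, $\mathcal F_{s_h(v)}$ determines whether the name $v$ occurs in the tree, and it determines $\nu_{h'}(v)$ for all $h'\ge h$.

### B.2 A Strategy Chosen in Hindsight

For a flow $q$, write $q(v)=q[p_v]$ for the mass entering slot $v$. We need a single strategy that is sufficiently likely, as judged from each phase, to reach the slots active in that phase. We build it with the following lemma.

**Lemma 4.** Let $\alpha$ and $\beta$ be flows on the same tree, with the mass of $\beta$ at most that of $\alpha$. There is a flow $\chi$ with the same mass as $\beta$ such that $\min\{\alpha,\beta\}\le\chi\le\alpha$ coordinatewise.

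*Proof.* Define $\chi$ from the root down. The inequalities hold at $\varnothing$. If they hold at $p_j$, then
$$\sum_a\min\{\alpha[j,a],\beta[j,a]\}\le\min\{\alpha[p_j],\beta[p_j]\}\le\chi[p_j]\le\sum_a\alpha[j,a].$$
So the values $\chi[j,a]$ can be chosen in the required intervals with sum $\chi[p_j]$. ∎

**Lemma 5.** There is a strategy $q^*$, depending only on the coins, such that for every slot name $v$ and every $0\le h\le L$,
$$\mathbb E\big[q^*(v)\mid\mathcal F_{s_h(v)}\big]\ge\tfrac23m_h(v)$$
on the event that $v$ occurs in the tree.

*Proof.* For a name $j$ on level $k$, consider the subtree generated by the coins at and below $j$. For its slots and for $h\ge k$, define $\nu_h^j$ and $m_h^j$ as above, omitting the factors from levels less than $k$. By downward induction on $k$, we construct a strategy $q^j$ on this subtree that depends only on those coins and satisfies
$$\mathbb E\big[q^j(v)\mid\mathcal F_{s_h(v)}\big]\ge\tfrac23m_h^j(v)\qquad(k\le h\le L).\tag{8}$$
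For $h=k$, all coins of the subtree have been released, so (8) is a pointwise inequality. At a slot, any strategy works, because $q^j(v)=m^j_L(v)=1$.

Let $k<L$. The strategy $q^j$ puts mass $2/3$ on the favored action and $1/3$ on the other. It remains to define it below each child $j'$. For slots $v$ below $j'$, we have $m_h^j(v)=x_k(v)\,m_h^{j'}(v)$ when $h>k$, and $m_k^j(v)\le m_{k+1}^j(v)$.

*Type 2.* Use the flow $x_kq^{j'}$, which has the correct mass. The coin at $j$ is released before every phase in which a slot below $j'$ is active. So (8) for $h>k$ follows by multiplying the induction hypothesis by $x_k$. The inequality for $h=k+1$ is pointwise, and it implies the one for $h=k$.

*Type 1.* Write $m'=m_{k+1}^{j'}$. Let $\bar q$ be the strategy below $j'$ that always takes the favored action with probability $3/5$ and is uniform at slots. At every slot, $q^{j'}\ge\frac23m'$ and $\bar q=\nu_{k+1}^{j'}\ge m'$.

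Apply Lemma 4 with $\alpha=q^{j'}/2$ and $\beta=\bar q/3$. We obtain a flow $\chi\le q^{j'}/2$ of mass $1/3$, with $\chi\ge m'/3$ at every slot. Then $\chi'=q^{j'}-\chi$ is a flow of mass $2/3$, and $\chi'\ge q^{j'}/2\ge m'/3$ at every slot. Neither flow depends on the coin at $j$.

Below $j'$, use $\chi'$ if the action leading to $j'$ is favored, and $\chi$ otherwise. In both cases the mass is correct, and
$$q^j(v)\ge\tfrac13m'(v)=\tfrac23m_{k+1}^j(v)\ge\tfrac23m_k^j(v).$$
This proves (8) for $h=k$.

For $h>k$, the coin at $j$ is still unreleased in phase $s_h(v)$. Averaging over this coin alone gives $(\chi+\chi')/2=x_kq^{j'}$. Now (8) follows from the induction hypothesis.

Finally, let $q^*$ be the strategy constructed at the root. ∎

### B.3 Most Pairs Keep a Boosted Arm

Let $I_h(v)=1$ if some arm boosted for $(v,h)$ is pulled fewer than $M$ times in phase $s_h(v)$, and let $I_h(v)=0$ otherwise. Such an arm has mean $1/2+\Delta$ throughout that phase.

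**Lemma 6.** $\mathbb E\sum_{v,h}(1-I_h(v))\le P/200$.

*Proof.* Call a pair *exhausted* if at least $K/6$ of its arms are each pulled at least $M$ times in its phase. An exhausted pair takes at least $KM/6\ge400r$ rounds. So at most $P/400$ pairs are exhausted.

The joint law of the tree, the boosts, and the transcript can also be generated as follows. For each pair and arm, draw in advance a list of $M$ independent bits. Their mean is $1/2+\Delta$ if the arm is boosted and $1/2$ otherwise. The first $M$ pulls in the phase read this list, and later pulls read fresh fair bits.

Call an arm *plausible* for a pair if its list has at least $M/2$ ones. This happens with probability at least $1/2$, independently across arms. By Hoeffding's inequality, a pair has fewer than $K/3$ plausible arms with probability at most $e^{-K/18}$.

Now condition on the tree, all lists, the fair bits, and the agent's randomness. This determines the transcript. The boosts remain independent, each with a posterior that depends only on its own list. For a plausible arm, the likelihood ratio of boosted to unboosted is at least
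$$(1-4\Delta^2)^{M/2}\ge e^{-4\Delta^2M}=K^{-1/4}.$$
Its posterior probability of being boosted is therefore at least $K^{-3/4}$.

Suppose a pair is not exhausted and has at least $K/3$ plausible arms. Then at least $K/6$ plausible arms were pulled fewer than $M$ times. The conditional probability that none of them is boosted is at most $e^{-K^{1/4}/6}$. Thus the expectation in the lemma is at most
$$P\Big(\frac1{400}+e^{-K/18}+e^{-K^{1/4}/6}\Big)\le\frac P{200}.\qquad∎$$

### B.4 The Advantage of the Best Strategy

For a pure strategy $\pi$, let $z^t_\pi$ be the terminal node it would reach in round $t$. Define
$$\Gamma=\max_\pi\sum_t\big(\mu^t(z_\pi^t)-\tfrac12\big)\in[0,V].$$

**Lemma 7.** $\mathbb E\,\Gamma\ge V/600$.

*Proof.* Let $W_h(v)=\max_{h\le h'\le L}I_{h'}(v)/\nu_{h'}(v)$, and let $W_{L+1}(v)=0$. Consider the strategy that follows $q^*$ down to the slots. At a slot $v$ with $W_0(v)>0$, it plays an arm that witnesses this maximum. All means are at least $1/2$, so (7) gives
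$$\Gamma\ge\frac{\Delta r}2\sum_vq^*(v)\,W_0(v).\tag{9}$$

Write $W_0=\sum_{h=0}^L(W_h-W_{h+1})$, with all terms set to zero for names outside the tree. The $h$-th increment is nonnegative and is determined by $\mathcal F_{s_h(v)}$ and $\omega$. Since $\omega$ is independent of the coins, Lemma 5 gives
$$\mathbb E\sum_vq^*(v)W_0(v)\ge\frac23\,\mathbb E\sum_v\sum_{h=0}^Lm_h(v)\big(W_h(v)-W_{h+1}(v)\big).\tag{10}$$

We bound the inner sum pointwise. Suppress $v$ and put $m_{-1}=0$. The numbers $m_h$ are nondecreasing in $h$, and
$$W_h\ge\frac1{m_h}-\sum_{h'\ge h}\frac{1-I_{h'}}{\nu_{h'}}.$$
Summation by parts and the inequality $m_{h'}\le\nu_{h'}$ give
$$\sum_{h=0}^Lm_h(W_h-W_{h+1})=\sum_{h=0}^L(m_h-m_{h-1})W_h\ge1+\sum_{h=1}^L\Big(1-\frac{m_{h-1}}{m_h}\Big)-\sum_{h=0}^L(1-I_h).$$

For $h\ge1$, we have $m_{h-1}/m_h\ge\min\{1,\bar x_{h-1}/x_{h-1}\}\ge4/5$. On $[4/5,1]$, the inequality $1-\tau\ge\frac45\log(1/\tau)$ holds. Therefore
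$$\sum_{h=1}^L\Big(1-\frac{m_{h-1}}{m_h}\Big)\ge\frac45\log\frac{m_L}{m_0}\ge\frac45\log\frac{\nu_L}{\nu_0}=\frac45\sum_{k<L}\log\frac{x_k}{\bar x_k}.$$

At every node above the slots, the ratios $x_k/\bar x_k$ of the five children are
$$\tfrac56,\quad\tfrac54,\quad\tfrac{10}9,\quad\tfrac{10}9,\quad\tfrac56 ,$$
with product $3125/2916$. So the average of $\frac45\sum_k\log(x_k/\bar x_k)$ over all slots is
$$\frac{4L}{25}\log\frac{3125}{2916}\ge\frac L{100}.$$

Since $5^L(1+L/100)\ge P/100$, Lemma 6 shows that the right side of (10) is at least
$$\frac23\Big(\frac P{100}-\frac P{200}\Big)=\frac P{300}.$$
Combine this with (9). ∎

### B.5 From Means to Realized Regret

*Proof of Proposition 4.* Since $0\le\Gamma\le V$, Lemma 7 implies
$$\mathbb P[\Gamma\ge V/1200]\ge1/1200.$$

Let $\pi$ attain $\Gamma$, with ties broken by a fixed rule. Put $\zeta^t=u^t-\mu^t$. Comparing the agent with $\pi$ gives $R^T\ge\Gamma-E_1-E_2-E_3$, where
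$$E_1=\sum_t\big(\mu^t(z^t)-\tfrac12\big),\qquad E_2=\Big|\sum_{t:\,z_\pi^t\ne z^t}\zeta^t(z^t)\Big|,\qquad E_3=\Big|\sum_{t:\,z_\pi^t\ne z^t}\zeta^t(z_\pi^t)\Big| .$$
We bound the expectation of each term.

*The agent's gain.* Each boosted arm contributes at most $\Delta M$ to $E_1$ in its phase. The expected number of boosts is $P\sqrt K$. Hence $\mathbb EE_1\le\Delta MP\sqrt K\le4800V/\sqrt K$.

*Observed noise.* The condition $z_\pi^t\ne z^t$ is equivalent to $\pi[\sigma(z^t)]=0$, which depends on $t$ only through $z^t$. Thus
$$E_2\le\sum_z\Big|\sum_t\mathbf 1[z^t=z]\,\zeta^t(z)\Big|.$$
Given the tree and the boosts, each inner sum is a martingale. Its variance is at most one quarter of the expected number of visits to $z$. Cauchy–Schwarz over the $K5^L$ terminal nodes gives $\mathbb EE_2\le\frac12\sqrt{K5^LT}$.

*Unobserved noise.* Condition on the tree, the boosts, and the transcript. This determines $\pi$, the signals, and all means. Payoffs at nodes not reached in a given round have no effect on play. They therefore remain independent, with means $\mu^t(z)$. Hence $\mathbb EE_3\le\frac12\sqrt T$.

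By (6), for large enough $K_0$,
$$\mathbb E[E_1+E_2+E_3]\le V\Big(\frac{4800}{\sqrt K}+\frac{400}{\sqrt{\log K}}\Big)\le\frac V{2400^2}.$$
By Markov's inequality, $E_1+E_2+E_3$ exceeds $V/2400$ with probability at most $1/2400$. So, with probability at least $1/2400$,
$$R^T\ge\frac V{2400}\ge10^{-6}\sqrt{TPK\log K}.\qquad∎$$

### B.6 The Minimax Rates

*Proof of Theorem 3.* The upper bounds are Theorem 1 and Proposition 3.

For the dependence on $p$, we use Theorem 1 of Gerchinovitz and Lattimore (2016). It states the following. Let $K\ge2$, $\delta\in(0,1/4)$, and $T\ge32(K-1)\log(2/\delta)$. For every $K$-armed bandit algorithm, there is a sequence of losses in $[0,1]$ on which, with probability at least $\delta/2$, the regret is at least
$$\frac1{27}\sqrt{(K-1)T\log\frac1{4\delta}}.$$
Take $K=N-1$ and $\delta=3p$. It follows that both minimax regrets are $\Omega(\sqrt{NT\log(1/p)})$. This proves the theorem when $N$ is below any fixed absolute constant, so assume that $N$ is large.

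For known trees, apply Proposition 4 with $L=0$ and $K=N-1$. Since $p<1/2400$, we get $\mathcal R_{\rm known}=\Omega(\sqrt{NT\log N})$.

For unknown trees, take $L=\lfloor\log_5\sqrt N\rfloor$ and $K=\lfloor N/5^L\rfloor-1$. Then
$$(K+1)5^L\le N,\qquad K5^L\ge N/2,\qquad K\ge\sqrt N-2,\qquad L+1\ge\log_5\sqrt N.$$
Thus $PK\log K=\Omega(N\log^2N)$. Also $PK\log K\le2N\log^2N\le T$. Proposition 4 gives $\mathcal R_{\rm unknown}=\Omega(\sqrt{NT}\log N)$.

In each case, the larger of the two lower bounds is at least half their sum, which is the stated rate. ∎
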